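\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Algebraic Spivak's theorem by finite differences}
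\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Annala's algebraic Spivak's theorem, in a stronger
form. If $A$ is a field or any excellent discrete valuation ring, with residual
characteristic exponent $e$, then the $e$-inverted algebraic bordism group of a
quasi-projective derived $A$-scheme is additively generated by regular schemes.
The proof treats several Veronese embeddings of a derived scheme with a single
alteration, and cancels the error terms by a finite difference identity.
\end{abstract}

\tableofcontents

\section{Introduction}

The algebraic bordism of Levine and Morel \cite{LM} is generated by smooth
varieties. If derived complete intersections are admitted as cycles, then
pullbacks and products become derived fibre products, and the theory can be
developed over very general bases \cite{AnBase}. One then wants to know that the
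new cycles do not give new classes. Spivak proved this for derived manifolds
\cite{Sp}, and Lowrey and Sch\"urg proved it over fields of characteristic $0$,
using deformation to the normal cone and resolution of singularities \cite{LS}.

Annala \cite{AnSpivak} obtained a version over all fields, and over excellent
Henselian discrete valuation rings with perfect residue field, by inverting the
residual characteristic exponent and replacing resolutions with Temkin's
alterations \cite{Te}. An alteration changes the geometry everywhere, so it
introduces error terms, and much of his argument is spent on controlling them.
We show here that these terms cancel for a formal reason.

\subsection{Summary of results}

\begin{thm*}[Theorem \ref{MainThm}]
Let $A$ be a field or an excellent discrete valuation ring, with residual
characteristic exponent $e$, and let $X$ be a quasi-projective derived
$A$-scheme. Then the classes $[V \to X]$, with $V$ regular and projective over
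$X$, span $\Omega_\bullet(X)[e^{-1}]$ over $\Zb[e^{-1}]$.
\end{thm*}

\noindent This contains the main theorem of \cite{AnSpivak}, which is the
following statement with the extra assumption that a discrete valuation ring $A$
is Henselian and has perfect residue field.

\begin{cor*}[Corollary \ref{SpivakCor}]
Regular projective $A$-schemes generate the $\Zb[e^{-1}]$-algebra
$\Omega^*(\Spec(A))[e^{-1}]$, and regular schemes projective over $X$ generate
the $\Omega^*(\Spec(A))[e^{-1}]$-module $\Omega_\bullet(X)[e^{-1}]$.
\end{cor*}

Here is the idea. Let $X \hook \Pb^n_A$ be an immersion of a derived complete
intersection, and let $\Ls$ be the restriction of $\Oc(1)$. Deformation to the
normal bundle and one alteration show that
$$u\big(c_1(\Ls)\big) \bullet [X]$$
is a combination of regular cycles, where $u$ is a polynomial with $u(0)$ a power
of $e$. The error terms are the higher coefficients of $u$, and we never examine
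them. Instead we apply the same statement to a disjoint union of copies of $X$,
embedded by $\Ls, \Ls^{\otimes 2}, \dots, \Ls^{\otimes N}$. This gives one
polynomial $u$ that works for all these powers. The function
$q \mapsto u(c_1(\Ls^{\otimes q}))$ has vanishing $N$th finite difference, so its
value $u(0)$ at $q=0$ is an integral combination of its values at $q=1,\dots,N$.
This proves the theorem. The same identity reduces Euler classes of arbitrary
vector bundles to those of very positive ones, where a dimension count applies.

The use of an altered deformation space, of the snc relations and of the
projective bundle formula is taken from \cite{AnSpivak}, which builds on
\cite{LS}. We use no result of \cite{AnSpivak}, and several parts of its proof
disappear. There is no induction on the dimension of $X$ or on the rank of a
bundle, and the Bertini theorems of Ghosh--Krishna \cite{GK} are not needed.
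Fields and discrete valuation rings are treated together, whereas
\cite{AnSpivak} first proves the theorem for fields, deduces the classification
of curves up to cobordism, and uses that for discrete valuation rings. Apart
from textbook algebraic geometry, our inputs are the three theorems recalled in
Section \ref{BackgroundSect}.

The auxiliary arguments have classical sources. Lemma \ref{DifferenceLem} is an
analogue of Snapper's polynomiality theorem \cite{Sn}. Lemma \ref{BertiniLem} is
a Bertini argument of the kind found in \cite{Kl} for vector bundles and in
\cite{JS} over discrete valuation rings. The computation with Milnor
hypersurfaces in Proposition \ref{StabilityProp} is from \cite{LM}. Proposition
\ref{FiniteProp} uses linkage \cite{PS}; finite syntomic schemes are also moved
to \'etale ones in \cite{BEHKSY}, and a related residual intersection argument
appears in \cite{CD}. The last paper also reports a recently announced
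resolution of singularities for quasi-excellent schemes with $F$-finite residue
fields. We do not use it. Where a projective resolution can replace the
alteration, Proposition \ref{FiniteProp} is needed only in the trivial case of
degree $1$.

\subsection{Conventions}

Throughout, $A$ is a field or an excellent discrete valuation ring. Its residue
field is $\kappa$, its fraction field is $K$, and $e$ is the characteristic
exponent of $\kappa$. We fix algebraic closures $\bar\kappa$ and $\bar K$.
Derived schemes are Noetherian and quasi-projective over $A$; each admits an
\emph{immersion} into some $\Pb^n_A$, that is, a closed embedding into an open
subscheme. Regular schemes are classical. We write $X_\cl$ for truncations and
$\times^R$ for derived fibre products, and $\Pb(E)$ classifies line subbundles
of $E$.

\section{Background}\label{BackgroundSect}

We collect here the results that will be quoted without proof.

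\subsection{Algebraic cobordism}

A \emph{derived complete intersection} is a derived scheme that is quasi-smooth
over $A$. Regular schemes are examples, and every $A$-morphism from a derived
complete intersection to a regular scheme is quasi-smooth
\cite[Section 2.1]{AnBase}.

We use the theory $\Omega$ of \cite{AnBase}. The bordism group
$\Omega_\bullet(X)$ is generated by the classes $[V \to X]$ of projective
morphisms from derived complete intersections, disjoint union being the sum. The
commutative ring $\Omega^*(X)$ is generated by the classes of projective
quasi-smooth morphisms to $X$. Its product and its action on $\Omega_\bullet(X)$,
both written $\bullet$, are given by derived fibre product, and so are pullbacks.
Pushforwards are given by composition, and the projection formula holds. For a
derived complete intersection $X$ we write $[X] \in \Omega_\bullet(X)$ for the
class of the identity. If $X$ is regular, then
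$-\bullet[X] : \Omega^*(X) \to \Omega_\bullet(X)$ is an isomorphism.

\begin{thm}[{\cite[Sections 3 and 4]{AnBase}}]\label{CobThm}
The following hold.
\begin{enumerate}
\item If $T$ is a derived complete intersection and $T \to X \times \Pb^1$ is
projective, then its derived fibres satisfy $[T_0 \to X] = [T_\infty \to X]$ in
$\Omega_\bullet(X)$.

\item The derived zero loci of all sections of a vector bundle $E$ have the same
class, the \emph{Euler class} $\ctop(E) \in \Omega^*(X)$. It is multiplicative in
short exact sequences. For a line bundle it is written $c_1$ and is nilpotent.

\item There is a formal group law $F(x,y) = \sum a_{ij}x^iy^j$ over
$\Omega^*(\Spec(A))$ such that
$c_1(\Ls \otimes \Ls') = F(c_1(\Ls), c_1(\Ls'))$ for all line bundles.

\item If $E$ has rank $r$, then $\Omega^*(\Pb(E))$ is a free
$\Omega^*(X)$-module on the classes $c_1(\Oc(1))^i$, $0 \leq i < r$.

\item Let $D = \sum n_iD_i$, $n_i>0$, be a divisor with snc support on a regular
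scheme. For $I \neq \emptyset$ let $\iota^I : D_I \hook D$ be the inclusion of
the regular scheme $\bigcap_{i \in I} D_i$. Then
$$[D] = \sum_{I} \iota^I_*\big(\gamma_I \bullet [D_I]\big) \in \Omega_\bullet(D),$$
where each $\gamma_I$ is an integral polynomial in the $a_{ij}$ and the
$c_1(\Oc(D_i))$.
\end{enumerate}
\end{thm}

\subsection{Derived blow ups}

\begin{thm}[{\cite[Section 4.1]{KR}}]\label{BlowUpThm}
Let $Y \hook U$ be a quasi-smooth closed embedding with normal bundle $\Nc$, and
let $M$ be the derived blow up of $U \times \Pb^1$ along $Y \times \infty$.
\begin{enumerate}
\item The map $M \to U \times \Pb^1$ is proper, and is an equivalence away from
$\infty$. Its exceptional divisor is $\Ec = \Pb(\Nc \oplus \Oc)$.

\item The embedding $Y \times \Pb^1 \hook U \times \Pb^1$ lifts to a quasi-smooth
closed embedding into $M$. On $Y \times \infty$ the lift is the section
$Y = \Pb(\Oc) \hook \Ec$.

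\item Let $W \to U \times \Pb^1$ be a morphism from a classical scheme. If the
scheme theoretic preimage $D$ of $Y_\cl \times \infty$ is an effective Cartier
divisor, then the morphism lifts to $M$, and $W \times^R_M \Ec \simeq D$.
\end{enumerate}
\end{thm}

\noindent Part 3 is a case of the universal property of $M$. The local equations
of $Y \times \infty$ generate the ideal of $D$, so the map of conormal bundles is
surjective, and $D$ is a virtual Cartier divisor lying over $Y \times \infty$.

\subsection{Desingularization by alterations}

An \emph{alteration} is a proper, dominant, generically finite morphism of
integral schemes.

\begin{thm}[{\cite[Theorem 1.2.5]{Te}}]\label{TemkinThm}
Let $B$ be an integral scheme of finite type over $A$, and let $Z \subsetneq B$
be closed. There is a projective alteration $W \to B$, of degree a power of $e$,
such that $W$ is regular and the preimage of $Z$ is the support of an snc
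divisor.
\end{thm}

\section{Regular cycles and a degree formula}

Let $R(X) \subset \Omega_\bullet(X)[e^{-1}]$ be the $\Zb[e^{-1}]$-span of the
\emph{regular cycles}, that is, of the classes $[V \to X]$ with $V$ regular.
These subgroups are preserved by projective pushforward and by restriction to
open subschemes. In this section we show that they are also preserved by Euler
classes, and we compute the constant term of the class of an alteration.

\subsection{Finite differences}

\begin{lem}\label{DifferenceLem}
Let $\Ls$ be a line bundle on $X$ with $c_1(\Ls)^N = 0$, $N \geq 1$. Then every
power series $g \in \Omega^*(X)[[t]]$ satisfies
$$g(0) = \sum_{q=1}^N (-1)^{q-1} \binom{N}{q}\, g\big(c_1(\Ls^{\otimes q})\big).$$
\end{lem}
\begin{proof}
Put $h = c_1(\Ls)$. Since $h$ is nilpotent, $(\tau g)(t) = g(F(t,h))$ defines an
$\Omega^*(X)$-linear operator on $\Omega^*(X)[[t]]$. We have $F(t,h) \equiv t$
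modulo $h$, so $1-\tau$ takes values in the multiples of $h$. Hence
$(1-\tau)^N g = 0$. Expand this and set $t=0$, using
$(\tau^q g)(0) = g(c_1(\Ls^{\otimes q}))$.
\end{proof}

\subsection{General sections}

To make general choices when $\kappa$ is finite, we have to extend $A$. The next
lemma shows that this is harmless.

\begin{lem}\label{BezoutLem}
The derived zero locus of $n$ forms of degree $m$ on $\Pb^n_A$ has class $m^n$ in
$\Omega^*(\Spec(A))$. In particular, $\Spec(A[t]/(f))$ has class $\deg(f)$ if $f$
is monic.
\end{lem}
\begin{proof}
Let $h = c_1(\Oc(1))$. Then $h^n$ is the class of an $A$-point, $h^{n+1}=0$, and
$c_1(\Oc(m)) \equiv mh$ modulo $h^2$. Thus $c_1(\Oc(m))^n = m^nh^n$, which pushes
forward to $m^n$. For the last claim take $n=1$ and homogenize $f$.
\end{proof}

An \emph{enlargement} of $A$ is a ring $A' = A[t]/(f)$, where $f$ is monic of
degree a power of $e$, with irreducible and separable reduction. It is finite
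\'etale over $A$, and is again a field or an excellent discrete valuation ring.
We embed its residue field in $\bar\kappa$ and its fraction field in $\bar K$, so
that base change to $A'$ does not alter the geometric fibres of an $A$-scheme.
This base change preserves regularity. By Lemma \ref{BezoutLem}, pulling back to
$A'$ and pushing forward again is multiplication by a power of $e$. Therefore
\emph{membership in $R(X)$, and equality in $\Omega^*(\Spec(A))[e^{-1}]$, may be
checked after an enlargement.}

A \emph{general condition} on a tuple $\lambda = (\lambda_1,\dots,\lambda_l)$ is
the nonvanishing at $\lambda$ of a nonzero polynomial over $\bar K$, or the
nonvanishing at the reduction of $\lambda$ of a nonzero polynomial over
$\bar\kappa$.

\begin{lem}\label{GeneralLem}
Any finite set of general conditions is satisfied by some $\lambda \in (A')^l$,
for some enlargement $A'$.
\end{lem}
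\begin{proof}
Taking products, we have one polynomial $\Phi$ over $\bar\kappa$ and, if $A$ is
not a field, one polynomial $\Psi$ over $\bar K$. Choose $A'$ whose residue field
$\kappa'$ has more than $\deg(\Phi)$ elements. This is possible because $e>1$
when $\kappa$ is finite. Then $\Phi$ is nonzero at some point of $(\kappa')^l$.
If $A$ is not a field, the lifts of this point form a product of infinite subsets
of $\bar K$, so $\Psi$ is nonzero at one of them.
\end{proof}

\begin{defn}
A section of a vector bundle on a scheme $V$ is \emph{transverse} if, at each of
its zeros $v$, its components in a local frame are linearly independent in
$\mfr_v/\mfr_v^2$.
\end{defn}

A transverse section on a regular scheme has a classical and regular derived zero
locus. Moreover, \emph{a section is transverse if its pullback along some
surjective morphism is}. Indeed, a relation $\sum c_is_i \in \mfr_v^2$ in which
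some $c_i$ is a unit pulls back to a relation of the same kind at any point above
$v$.

\begin{lem}\label{BertiniLem}
Let $V \hook \Pb^n_A$ be an immersion of a classical scheme, with homogeneous
coordinates $x_j$. Let $E$ be a vector bundle of rank $r$ on $V$, generated by
finitely many sections $b_i$. Under suitable general conditions on $\lambda$, the
section $s_\lambda = \sum \lambda_{ij} b_i x_j$ of $E(1)$ is transverse on
$V_{\bar\kappa}$ and on $V_{\bar K}$, and hence on $V$.
\end{lem}
\begin{proof}
We may assume $r>0$. Partition the reduced geometric fibres into finitely many
smooth irreducible locally closed subvarieties. By the remark above, it suffices
to make $s_\lambda$ transverse on each of these. Let $S$ be one, of dimension
$\delta$, and let $v \in S$ be a closed point. The $x_j$ span
$\Oc(1) \otimes \Oc_S/\mfr_v^2$ over the ground field, so the $b_ix_j$ span
$E(1) \otimes \Oc_S/\mfr_v^2$. The $\lambda$ for which $s_\lambda$ vanishes at
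$v$ with derivative of rank less than $r$ therefore form a closed set of
codimension
$$r + \max(0, \delta-r+1) \geq \delta+1.$$
As $v$ varies in $S$, these sets all lie in one proper closed subset. For
$\lambda$ outside it, the zero scheme of $s_\lambda$ on $S$ is empty or smooth of
codimension $r$, so $s_\lambda$ is transverse on $S$.
\end{proof}

\subsection{Presentations of Euler classes}

\begin{prop}\label{StabilityProp}
The subgroup $R(X)$ is stable under the Euler classes of vector bundles on $X$,
and under the coefficients $a_{ij}$ of $F$.
\end{prop}
\begin{proof}
For the first claim, the projection formula reduces us to showing
$\ctop(E) \bullet [V] \in R(V)$, where $V$ is regular and connected. Choose an
immersion $V \hook \Pb^n_A$. Let $\Ls = \Oc_V(k)$, with $k$ so large that $E(m)$
is globally generated for all $m \geq k-1$. For each $q \geq 1$, Lemmas
\ref{GeneralLem} and \ref{BertiniLem} give a transverse section of
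$E \otimes \Ls^{\otimes q}$ after an enlargement. Thus
$\ctop(E \otimes \Ls^{\otimes q}) \bullet [V] \in R(V)$. It remains to observe
that, if $c_1(\Ls)^N=0$, then
$$\ctop(E) = \sum_{q=1}^N (-1)^{q-1}\binom{N}{q}\, \ctop(E \otimes \Ls^{\otimes q}).$$
By the projective bundle formula this can be checked on the flag bundle of $E$.
There it is Lemma \ref{DifferenceLem} for $g(t) = \prod_i F(\xi_i,t)$, where the
$\xi_i$ are the first Chern classes of the graded pieces of the universal flag.

For the second claim, note that $R(X)$ is a module over the subring of
$\Omega^*(\Spec(A))$ generated by smooth projective $A$-schemes. The hypersurface
$H_{m,n} \subset \Pb^m_A \times \Pb^n_A$ with equation
$\sum_{i \leq \min(m,n)} x_iy_i = 0$ is smooth over $A$. Pushing forward the
expansion of $c_1(\Oc(1,1))$ given by $F$, we find
$$[H_{m,n}] = \sum_{i \leq m,\ j \leq n} a_{ij}\, [\Pb^{m-i}_A]\, [\Pb^{n-j}_A]
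\in \Omega^*(\Spec(A)).$$
By induction on $m+n$, each $a_{mn}$ lies in that subring.
\end{proof}

\begin{cor}\label{SNCCor}
If $D$ is an effective divisor with snc support on a regular scheme and $E$ is a
vector bundle on $D$, then $\ctop(E) \bullet [D] \in R(D)$.
\end{cor}
\begin{proof}
Combine Theorem \ref{CobThm}(5) with Proposition \ref{StabilityProp}.
\end{proof}

\subsection{A degree formula}

\begin{prop}\label{FiniteProp}
If $Z \to \Spec(A)$ is finite, flat and lci of degree $d$, then its class in
$\Omega^*(\Spec(A))[e^{-1}]$ is $d$.
\end{prop}
\begin{proof}
We may enlarge $A$ as often as we like. Suppose first that $Z$ is \'etale. It is
a general condition on the coordinates of $\theta \in \Oc(Z) \cong A^d$ that
$\theta$ take distinct values at the $d$ points of $Z(\bar\kappa)$. For such
$\theta$, the powers $1,\theta,\dots,\theta^{d-1}$ form a basis of $\Oc(Z)$, by
the Vandermonde determinant and Nakayama's lemma. Lemma \ref{BezoutLem} then
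applies.

In general, choose a closed embedding $Z \hook \Pb^n_A$ with $n \geq 1$. It is
regular of codimension $n$. Let $\Ic$ be its ideal, choose sections $b_i$
generating $\Ic(m-1)$ for some $m \geq 1$, and consider the forms
$$s_k = \sum_{i,j} \lambda_{ijk}\, b_ix_j \in \Gamma(\Pb^n_A, \Ic(m)),
\qquad k=1,\dots,n.$$
By Lemma \ref{GeneralLem} we may assume both of the following.
\begin{enumerate}
\item The $s_k$ form a basis of the fibre of $\Ic(m)$ at each of the finitely
many points of $Z(\bar\kappa)$. This is a general condition, since that fibre has
dimension $n$ and is spanned by the $b_ix_j$.
\item The section $(s_1,\dots,s_n)$ is transverse on
$(\Pb^n_A \setminus Z)_{\bar\kappa}$. This is Lemma \ref{BertiniLem} for
$E = \Oc(m-1)^{\oplus n}$.
\end{enumerate}
By 1 and Nakayama's lemma, the $s_k$ generate $\Ic(m)$ near $Z$, so their zero
scheme is a disjoint union $Z \sqcup Z'$. By 2 and the Jacobian criterion, $Z'$
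is \'etale over $A$ along its closed fibre. Being proper, it is finite \'etale,
say of degree $d'$. Since $Z \sqcup Z'$ has codimension $n$ in the regular scheme
$\Pb^n_A$, it is also the derived zero locus of the $s_k$. By Lemma
\ref{BezoutLem} its class is $m^n$, and $m^n = d+d'$ by B\'ezout's theorem over
$\bar\kappa$. The class of $Z'$ is $d'$ by the \'etale case, so that of $Z$ is
$d$.
\end{proof}

\begin{cor}\label{DegreeCor}
Let $W \to P = \Pb^n_A \times \Pb^1$ be a projective alteration of degree $d$,
with $W$ regular. Then $[W \to P] \in \Omega^*(P)$ restricts on
$\Pb^n_A \times 0$ to $u(c_1(\Oc(1)))$, for a polynomial $u$ over
$\Omega^*(\Spec(A))$ with $u(0) = d$ after inverting $e$.
\end{cor}
\begin{proof}
By the projective bundle formula, $[W \to P] = \sum w_{ij}x^iy^j$, where
$x = c_1(\Oc(1,0))$ and $y = c_1(\Oc(0,1))$. Trivial line bundles have $c_1=0$.
Hence we can take $u(t) = \sum w_{i0}t^i$, and $w_{00}$ is the pullback of
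$[W \to P]$ along any $A$-point of $P$.

The local ring of $P$ at the generic point $\eta$ of its closed fibre is a field
or a discrete valuation ring. As $W$ is integral and dominates $P$, it is flat
over this ring. It is also proper with finite generic fibre, and hence finite.
So $W \to P$ is finite flat of degree $d$ over an open neighbourhood $G$ of
$\eta$. By Lemma \ref{GeneralLem}, after an enlargement there is an $A$-point of
$\Ab^{n+1}_A \subset P$ whose reduction lies in $G$. The whole point then lies in
$G$, and the fibre of $W$ over it is finite, flat and lci of degree $d$.
Proposition \ref{FiniteProp} gives $w_{00} = d$.
\end{proof}

\section{Algebraic Spivak's theorem}

We first run the deformation argument for a single immersion, and then choose an
immersion for which the error terms cancel.

\subsection{The deformation}

\begin{lem}\label{DeformLem}
Let $Y \hook \Pb^n_A$ be an immersion of a derived complete intersection. There
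is a polynomial $u$ over $\Omega^*(\Spec(A))$ such that, after inverting $e$, the
constant term $u(0)$ is a power of $e$ and
$$u\big(c_1(\Oc_Y(1))\big) \bullet [Y] \in R(Y).$$
\end{lem}
\begin{proof}
Let $U \subset \Pb^n_A$ be an open subscheme in which $Y$ is closed. The
embedding $Y \hook U$ is quasi-smooth, and we use the notation of Theorem
\ref{BlowUpThm}. Let $\overline Y$ be the scheme theoretic closure of $Y_\cl$ in
$\Pb^n_A$. Apply Theorem \ref{TemkinThm} to the classical blow up of
$P = \Pb^n_A \times \Pb^1$ along $\overline Y \times \infty$ and to its
exceptional divisor. We obtain a projective alteration $W \to P$ of degree a
power of $e$, with $W$ regular, such that the scheme theoretic preimage of
$\overline Y \times \infty$ is an effective Cartier divisor with snc support. Let
$u$ be the polynomial of Corollary \ref{DegreeCor}.

Let $W^\circ$ be the part of $W$ over $U \times \Pb^1$, and let
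$D \subset W^\circ$ be the preimage of $Y_\cl \times \infty$. Theorem
\ref{BlowUpThm}(3) gives a lift $W^\circ \to M$ with
$W^\circ \times^R_M \Ec \simeq D$. The lift is projective, because $W^\circ$ is
projective and $M$ is separated over $U \times \Pb^1$. Put
$$T = W^\circ \times^R_M (Y \times \Pb^1).$$
This is projective over $Y \times \Pb^1$ and quasi-smooth over the regular scheme
$W^\circ$. By Theorem \ref{CobThm}(1), $[T_0 \to Y] = [T_\infty \to Y]$.

Away from $\infty$ the map $M \to U \times \Pb^1$ is an equivalence. Thus
$T_0 \simeq W \times^R_P (Y \times 0)$, and
$$[T_0 \to Y] = u\big(c_1(\Oc_Y(1))\big) \bullet [Y].$$
Over $\infty$ we have $T_\infty \simeq D \times^R_\Ec Y$, where $Y$ is embedded as
the section $\Pb(\Oc)$ of $\Ec \to Y$. This section is the derived zero locus of
the composite $\Oc_\Ec(-1) \to \Nc \oplus \Oc \to \Nc$. Hence $T_\infty$ is the
derived zero locus of a section of the pullback $E$ of
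$\Nc \otimes \Oc_\Ec(1)$ to $D$, and its map to $Y$ is the restriction of the
projective morphism $p : D \to \Ec \to Y$. Therefore
$$[T_\infty \to Y] = p_*\big(\ctop(E) \bullet [D]\big),$$
which lies in $R(Y)$ by Corollary \ref{SNCCor}.
\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{MainThm}
Let $A$ be a field or an excellent discrete valuation ring, with residual
characteristic exponent $e$. For every quasi-projective derived $A$-scheme $X$,
regular cycles span $\Omega_\bullet(X)[e^{-1}]$ over $\Zb[e^{-1}]$.
\end{thm}
\begin{proof}
Every generator of $\Omega_\bullet(X)$ is the pushforward of a fundamental class.
So it suffices to show that $[X] \in R(X)$ when $X$ is a derived complete
intersection. Choose an immersion of $X$ in a projective space, let
$\Ls = \Oc_X(1)$, and choose $N \geq 1$ with $c_1(\Ls)^N = 0$.

For $q = 1,\dots,N$, compose the immersion with the $q$th Veronese embedding, and
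place the $N$ targets as pairwise disjoint linear subspaces of one $\Pb^n_A$.
This gives an immersion
$$Y = \coprod_{q=1}^N X \hook \Pb^n_A$$
under which $\Oc(1)$ restricts to $\Ls^{\otimes q}$ on the $q$th copy of $X$.
Apply Lemma \ref{DeformLem} to $Y$ and restrict to each copy. We obtain a single
polynomial $u$, with $u(0)$ a power of $e$, such that
$$u\big(c_1(\Ls^{\otimes q})\big) \bullet [X] \in R(X)
\qquad \text{for } q=1,\dots,N.$$
By Lemma \ref{DifferenceLem}, $u(0) \bullet [X]$ is an integral combination of
these classes. Since $e$ is inverted, $[X] \in R(X)$.
\end{proof}

\begin{cor}[Algebraic Spivak's theorem]\label{SpivakCor}
With $A$ and $X$ as above, regular projective $A$-schemes generate the
$\Zb[e^{-1}]$-algebra $\Omega^*(\Spec(A))[e^{-1}]$, and regular schemes
projective over $X$ generate the $\Omega^*(\Spec(A))[e^{-1}]$-module
$\Omega_\bullet(X)[e^{-1}]$.
\end{cor}
\begin{proof}
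As $A$ is regular, $\Omega^*(\Spec(A)) \cong \Omega_\bullet(\Spec(A))$. By
Theorem \ref{MainThm}, both families already generate over $\Zb[e^{-1}]$.
\end{proof}

\end{document}
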